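\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of quenched homogenization for stable-like operators with ergodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimsiak, Komorowski and Marino proved a quenched invariance principle for jump processes with L\'evy kernel $\langle a(x;\theta)z,z\rangle|z|^{-d-\al-2}dz$. Here $\al\in(0,2)$ and $a$ is a bounded, continuous, stationary and ergodic field of non-negative definite matrices whose trace is bounded away from zero. We give a short proof of their theorem under the same hypotheses. It rests on the observation that a density which is infinitesimally invariant for the uniformly elliptic \emph{diffusion} with matrix $\Tr(a)I+\al a$ is also infinitesimally invariant for the jump process. We obtain such a density from the area formula and the Hahn--Banach theorem. A convexity inequality, integrated against it, then shows that the correctors tend to zero. The argument needs no non-local Aleksandrov--Bakelman--Pucci estimate, no periodic approximation and no environment process.
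\end{abstract}

\section{Introduction}

This paper concerns the large scale behaviour of a stable-like process in a random medium. Fix $d\ge1$, $\al\in(0,2)$ and a probability space $(\Theta,\mathcal H,m)$. Let $(a(x;\theta))_{x\in\R^d}$ be a stationary and ergodic field of symmetric, non-negative definite $d\times d$ matrices, and put
\begin{equation}\label{L}
L^\theta u(x):=\frac12\int_{\R^d}\big[u(x+z)+u(x-z)-2u(x)\big]\frac{\langle a(x;\theta)z,z\rangle}{|z|^{d+\al+2}}\,dz .
\end{equation}
The Fourier symbol of $-L^\theta$ is
\[
q(x,\xi;\theta)=\int_{\R^d}\big(1-\cos(z\cdot\xi)\big)\frac{\langle a(x;\theta)z,z\rangle}{|z|^{d+\al+2}}\,dz .
\]
Our assumptions are those of \cite{KKM}.

\begin{hypothesis}\label{H1}
Each realization $a(\cdot\,;\theta)$ is continuous. For some constants $\lambda,\Lambda>0$ and all $x,\theta$,
\[
\sum_{i,j}|a_{ij}(x;\theta)|\le\Lambda,\qquad \Tr a(x;\theta)\ge\lambda .
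\]
\end{hypothesis}

\begin{hypothesis}\label{H2}
For each $\theta$, the martingale problem for $L^\theta$ with test functions $C_c^\infty(\R^d)$ is well posed in $\cD$, the space of c\`adl\`ag paths $[0,\infty)\to\R^d$ with the $J_1$-topology.
\end{hypothesis}

Hypothesis \ref{H2} holds in particular if the closure of $(L^\theta,C_c^2(\R^d))$ generates a Feller semigroup, see \cite[Chapter 4]{EK}. Let $X^{x;\theta}$ be the solution issued from $x$, and let $X^{\eps,x;\theta}_t:=\eps X^{x/\eps;\theta}_{t\eps^{-\al}}$. The generator $L_\eps^\theta$ of the scaled process is given by \eqref{L} with $a(x/\eps;\theta)$ in place of $a(x;\theta)$. We prove the main theorem of \cite{KKM} in the following, slightly stronger, form.

\begin{thm}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. There exist a strictly positive probability density $\Phi_*\in L^{d/(d-1)}(m)$ and a set $\Theta_0$ with $m(\Theta_0)=1$ for which the following holds. If $\theta\in\Theta_0$, $x\in\R^d$ and $x_\eps\to x$, then the laws of $X^{\eps,x_\eps;\theta}$ converge weakly in $\cD$, as $\eps\downarrow0$, to the law of the $\al$-stable process issued from $x$ with symbol
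\[
\bar q(\xi)=\int_\Theta q(0,\xi;\theta)\Phi_*(\theta)\,m(d\theta)
=\int_{\R^d}\big(1-\cos(z\cdot\xi)\big)\frac{\langle\bar az,z\rangle}{|z|^{d+\al+2}}\,dz ,
\]
where $\bar a:=\int_\Theta a(0;\theta)\Phi_*(\theta)\,m(d\theta)$.
\end{thm}

For $d=1$ the exponent $d/(d-1)$ means $\infty$. In analytic terms, let $f$ be bounded and continuous, and let $u_\eps(t,x;\theta)=\bbE f(X^{\eps,x;\theta}_t)$ be the probabilistic solution of $\partial_tu_\eps=L^\theta_\eps u_\eps$, $u_\eps(0,\cdot)=f$. The theorem implies that, for $\theta\in\Theta_0$ and each $t$, $u_\eps(t,\cdot\,;\theta)$ converges locally uniformly to the solution of the same problem with the constant matrix $\bar a$.

\subsection*{Context}

For diffusions in non-divergence form, quenched homogenization goes back to Papanicolaou and Varadhan \cite{PV}. They built an invariant density for the environment seen from the particle, using periodic approximation and the Aleksandrov--Bakelman--Pucci (ABP) estimate. The proof in \cite{KKM} carries this programme over to \eqref{L}. Its analytic input is the non-local ABP estimate of Guillen and Schwab \cite{GS}. It also needs the Feller property of the environment process, a second approximation to remove extra ellipticity and smoothness assumptions, and a strong maximum principle. The resulting density is shown to lie in $L^p$ for $p<2d/(2d-\al)$, a range of exponents below $d/(d-1)$.

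Earlier, Schwab \cite{Schwab} had homogenized the Dirichlet problem for fully nonlinear equations with kernels of the same type. His proof combines \cite{GS} with an obstacle problem and the subadditive ergodic theorem. The special form of the kernel matters in these works: Jiang and Xu \cite{JX} have shown that integral ABP estimates fail for general even kernels comparable to $|z|^{-d-\al}$. For symmetric jump processes, where the invariant measure is explicit, see \cite{CCKW,KPZ}.

\subsection*{The method of proof and the plan of the paper}

For a symmetric matrix $M$ put
\begin{equation}\label{hat}
\widehat M:=\Tr(M)\,I+\al M .
\end{equation}
Although $a$ may be degenerate, $\widehat a$ is uniformly elliptic. Formally,
\[
L^\theta=c\sum_{i,j}\widehat a_{ij}(x)\,\partial_i\partial_j(-\Delta)^{\al/2-1},\qquad
(L^\theta)^*\phi=c\,(-\Delta)^{\al/2-1}\sum_{i,j}\partial_i\partial_j(\widehat a_{ij}\phi).
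\]
The first identity is, in substance, the Riesz potential computation on which \cite{GS} is built; compare also the formula for the symbol in \cite{KKM}. To derive a maximum principle from it one needs a fractional convex envelope and its regularity theory. We use the second identity instead. There the non-local factor stands outside and can be discarded. It is thus enough to solve $\sum\partial_i\partial_j(\widehat a_{ij}\phi)=0$, which is the equation for the invariant density in the setting of \cite{PV}.

In Section \ref{sec2} we make this reduction precise. We then prove homogenization in any \emph{fixed} environment that admits a positive solution $\phi$ such that $\phi$ and $\phi a$ have mean values. In Section \ref{sec3} we construct $\phi$ and deduce Theorem \ref{main}. The appendices contain a routine convergence lemma and a H\"older estimate. The invariance and ergodicity of the environment process, an intermediate result of \cite{KKM}, are neither used nor reproved.

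Several devices are borrowed. Correctors that depend on $\eps$ are used in \cite{Schwab}, and multiplication of a non-divergence form equation by its invariant density is classical \cite{AL}. The regularized coefficient $((\phi a)*\rho)/(\phi*\rho)$ appears in \cite{Fig}; it is traced back to Krylov in \cite{LMM}. Lemma \ref{abp} is a stationary version of Aleksandrov's contact set argument. Lemma \ref{pos} is known from \cite{Bau,FS}, and our proof of it tests with a Brenier potential, as Serre does in \cite{Serre}. Lemma \ref{holder} is an estimate of the type found in \cite{BL,Sil}, which we prove by doubling the variables in the manner of \cite{IL,BCI}.

None of the results of those papers is assumed. Beyond standard analysis and martingale theory, we quote only the multiparameter ergodic theorem, Aldous' tightness criterion and, for the strict positivity of $\Phi_*$, the Brenier--McCann theorem.

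\section{Setup and homogenization in a fixed environment}\label{sec2}

\subsection{Notation}

We write $M:N=\Tr(MN)$ for symmetric matrices, $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $|E|$ for Lebesgue measure. The spaces $C_0$ and $C_c$ consist of the continuous functions on $\R^d$ that vanish at infinity, respectively have compact support. By $\rho_\delta\ge0$ we denote a standard mollifier supported in $\overline B_\delta$.

Let $\cM$ be the compact convex set of symmetric matrices $M\ge0$ with $\sum|M_{ij}|\le\Lambda$ and $\Tr M\ge\lambda$. Put
\[
K(z):=\frac{z\otimes z}{|z|^{d+\al+2}},\qquad
\Delta_zu(x):=\frac{u(x+z)+u(x-z)}2-u(x),\qquad
D^\al u(x):=\int_{\R^d}\Delta_zu(x)K(z)\,dz .
\]
For $f\in C_c^\infty$ the entries of $D^\al f$ belong to $C_0$. For $M\in\cM$ we have
\begin{equation}\label{bounds}
0\le M:K(z)\le\Lambda|z|^{-d-\al},\qquad \lambda I\le\widehat M\le3\Lambda I .
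\end{equation}

\subsection{The space of environments}

Let $\Omega=C(\R^d;\cM)$, with the topology of locally uniform convergence and the shifts $\tau_x\om=\om(x+\cdot)$. Let $\mu$ be the image of $m$ under the map $J(\theta)=a(\cdot\,;\theta)$. By assumption, $\mu$ is invariant and ergodic under the shifts. We use the ergodic theorem in the following form \cite[Theorem 7.2]{JKO}. If $G\in L^1(\mu)$, then for $\mu$-a.e.\ $\om$ the function $x\mapsto G(\tau_x\om)$ is locally integrable and
\begin{equation}\label{erg}
\lim_{\eps\downarrow0}\int_{\R^d}g(x)G(\tau_{x/\eps}\om)\,dx=\int_\Omega G\,d\mu\int_{\R^d}g\,dx\qquad\text{for all }g\in C_c .
\end{equation}

\subsection{Processes with truncated jumps}

For $b\in\Omega$ let $L_bf:=b:D^\al f$. When the martingale problem for $L_b$ is well posed, $\bbQ_b^x$ denotes its solution issued from $x$. For constant $b$ it is well posed, and $\bbQ_b^x$ is the law of a stable L\'evy process. For $\kappa\in(0,1]$ let
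\[
L_b^\kappa u(x):=\int_{|z|>\kappa}\Delta_zu(x)\;b(x):K(z)\,dz=\int_{|z|>\kappa}\big(u(x+z)-u(x)\big)\,b(x):K(z)\,dz .
\]
This is a bounded operator on $C_0$. It generates a jump process with bounded rates, whose law we denote by $\bbP^x_{b,\kappa}$. Taylor's formula gives
\begin{equation}\label{trunc}
\|L_b^\kappa f-L_bf\|_\infty\le C\kappa^{2-\al}\|D^2f\|_\infty,\qquad f\in C_c^\infty .
\end{equation}
The next two lemmas are proved in Appendices \ref{appA} and \ref{appB}. Their constants depend only on $d,\al,\lambda,\Lambda$. We write $(X_t)$ for the canonical process on $\cD$.

\begin{lemma}\label{stab}
\begin{enumerate}
\item[(i)] For all $t,R>0$ we have $\bbP^x_{b,\kappa}\big(\sup_{s\le t}|X_s-x|\ge R\big)\le CtR^{-\al}$.
\item[(ii)] Let $b,b_n\in\Omega$, $\kappa_n\in(0,1]$ and $x_n\to x$, and let the martingale problem for $L_b$ be well posed. Suppose that for each $f\in C_c^\infty$ there are $f_n\in C_0$ such that $f_n\to f$ and $L_{b_n}^{\kappa_n}f_n\to L_bf$ uniformly. Then $\bbP^{x_n}_{b_n,\kappa_n}$ converges weakly to $\bbQ^x_b$.
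\end{enumerate}
\end{lemma}

\begin{lemma}\label{holder}
There are $\gamma,N>0$ such that, for all $b\in\Omega$, $\kappa\in(0,1]$, $u\in C_0$ and $x,y\in\R^d$,
\[
|u(x)-u(y)|\le N\big(\|u\|_\infty+\|L_b^\kappa u\|_\infty\big)\big(|x-y|^2+\kappa^2\big)^{\gamma/2}.
\]
\end{lemma}

\subsection{Reduction to a second order equation}

Recall \eqref{hat}. For a locally integrable field $S$ of symmetric matrices, consider the equation
\begin{equation}\label{adj}
\int_{\R^d}\widehat S:D^2f\,dx=0\qquad\text{for all }f\in C_c^\infty .
\end{equation}
It is preserved by dilations and by mollification of $S$.

\begin{lemma}\label{key}
Let $b\in\Omega$ and $\phi\ge0$ satisfy $\int\phi(x)(1+|x|)^{-d-\al}dx<\infty$. Suppose that $S=\phi b$ is smooth and solves \eqref{adj}. Then
\begin{equation}\label{inv}
\int_{\R^d}\Delta_zS(x):K(z)\,dz=0,\qquad x\in\R^d .
\end{equation}
Consequently, for each $R>0$ there is a constant $C_{S,R}$ such that, for $\kappa\in(0,1]$ and $h\in C_c$ vanishing outside $B_R$,
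\begin{equation}\label{almost}
\Big|\int_{\R^d}\phi\,L_b^\kappa h\,dx\Big|\le C_{S,R}\,\kappa^{2-\al}\|h\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$. By a cut-off we may take $f=p_t(\cdot-x)$ in \eqref{adj}. Since $D^2p_t$ is even and has integral zero, this gives
\begin{equation}\label{heat}
\int_{\R^d}\Delta_z\widehat S(x):D^2p_t(z)\,dz=0,\qquad t>0 .
\end{equation}
Now $D^2p_t(z)=\big(\frac{z\otimes z}{4t^2}-\frac I{2t}\big)p_t(z)$ and $\int_0^\infty t^{-\beta-1}e^{-s/t}dt=\Gamma(\beta)s^{-\beta}$. Taking $\beta=(d+\al)/2$ and $\beta=(d+\al)/2+1$, we find that, with $e=z/|z|$ and some $c>0$,
\[
\int_0^\infty t^{-\al/2}D^2p_t(z)\,dt=c\,\frac{(d+\al)\,e\otimes e-I}{|z|^{d+\al}},\qquad
\int_0^\infty t^{-\al/2}|D^2p_t(z)|\,dt\le\frac C{|z|^{d+\al}} .
\]
For any symmetric $M$ we have $\Tr\widehat M=(d+\al)\Tr M$, and hence
\[
\widehat M:\big((d+\al)\,e\otimes e-I\big)=\al(d+\al)\langle Me,e\rangle .
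\]
Integrating \eqref{heat} against $t^{-\al/2}dt$ therefore yields \eqref{inv}. Fubini's theorem applies because $\int|\Delta_zS(x)|\,|z|^{-d-\al}dz<\infty$.

Finally, moving the difference $\Delta_z$ from $h$ to $S$ and using \eqref{inv}, we get
\[
\int\phi\,L_b^\kappa h\,dx=\int h(x)\int_{|z|>\kappa}\Delta_zS(x):K(z)\,dz\,dx=-\int h(x)\int_{|z|\le\kappa}\Delta_zS(x):K(z)\,dz\,dx .
\]
Since $|\Delta_zS(x)|\le C_{S,R}|z|^2$ for $x\in B_R$ and $|z|\le1$, estimate \eqref{almost} follows.
\end{proof}

\subsection{The homogenization result}

The following statement involves no random environment.

\begin{thm}\label{det}
Let $a\in\Omega$ be such that the martingale problem for $L_a$ is well posed. Let $\phi$ be locally integrable and positive a.e., and let $\phi a$ solve \eqref{adj}. Assume that, for some $\bar a\in\cM$ and all $g\in C_c$,
\begin{equation}\label{mean}
\lim_{\eps\downarrow0}\int g(x)\,\phi(x/\eps)\,dx=\int g\,dx,\qquad
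\lim_{\eps\downarrow0}\int g(x)\,(\phi a)(x/\eps)\,dx=\bar a\int g\,dx .
\end{equation}
If $\eps_n\downarrow0$ and $x_n\to x$, then $\bbQ^{x_n}_{a(\cdot/\eps_n)}$ converges weakly to $\bbQ^x_{\bar a}$.
\end{thm}

\begin{proof}
By scaling, the martingale problem for each $a(\cdot/\eps_n)$ is well posed. By \eqref{mean}, $\int_{B_R}\phi\le CR^d$ for $R\ge1$. Thus $\phi$, its dilations and their mollifications satisfy the integrability condition of Lemma \ref{key}.

\medskip
\noindent\textbf{Step 1. Passing to bounded jump rates.} For $\delta>0$ set
\[
\phi_{n,\delta}:=\rho_\delta*\big[\phi(\cdot/\eps_n)\big]>0,\qquad
b_{n,\delta}:=\frac{\rho_\delta*\big[(\phi a)(\cdot/\eps_n)\big]}{\phi_{n,\delta}} .
\]
The matrix $b_{n,\delta}(y)$ is a weighted average of $a(\cdot/\eps_n)$ over $B(y,\delta)$. Hence $b_{n,\delta}\in\Omega$, and $b_{n,\delta}\to a(\cdot/\eps_n)$ locally uniformly as $\delta\to0$. Keep $n$ fixed. By \eqref{trunc} and Lemma \ref{stab}(ii), applied with the uncorrected test function $f$, the laws $\bbP^{x_n}_{b_{n,\delta},\kappa}$ converge to $\bbQ^{x_n}_{a(\cdot/\eps_n)}$ as $(\delta,\kappa)\to(0,0)$.

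Choose $\delta_n\le1/n$ so that, for $\delta=\delta_n$ and all $\kappa\le\delta_n$, the Prokhorov distance between these two laws is at most $1/n$. Write $\phi_n=\phi_{n,\delta_n}$ and $b_n=b_{n,\delta_n}$. The field $\phi_nb_n$ is smooth and solves \eqref{adj}. By Lemma \ref{key} we can then choose $\kappa_n\le\delta_n$ so small that $L_n:=L_{b_n}^{\kappa_n}$ satisfies
\begin{equation}\label{P1}
\Big|\int\phi_n\,L_nh\,dx\Big|\le\frac{\|h\|_\infty}n\qquad\text{for all }h\in C_c\text{ vanishing outside }B_n .
\end{equation}
Since $\delta_n\to0$, it follows from \eqref{mean} that
\begin{equation}\label{P2}
\int h_n\phi_n\,dx\to\int h\,dx,\qquad\int h_n\phi_n\,(b_n-\bar a)\,dx\to0
\end{equation}
whenever $h_n\in C_c$ vanish outside a fixed ball and converge uniformly to $h$. It remains to show that $\bbP^{x_n}_{b_n,\kappa_n}$ converges to $\bbQ^x_{\bar a}$.

\medskip
\noindent\textbf{Step 2. The correctors.} Fix $f\in C_c^\infty$. Let $g_n:=(b_n-\bar a):D^\al f$, and let $w_n\in C_0$ solve
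\begin{equation}\label{corr}
w_n-L_nw_n=g_n,\qquad\text{that is,}\qquad w_n(y)=\int_0^\infty e^{-t}\,\bbE^y_{b_n,\kappa_n}g_n(X_t)\,dt .
\end{equation}
Then
\[
L_n(f+w_n)=L_{\bar a}f+w_n+(L_nf-L_{b_n}f).
\]
In view of \eqref{trunc} and Lemma \ref{stab}(ii), the theorem follows once we know that $\|w_n\|_\infty\to0$.

As $|g_n|\le C|D^\al f|$, both $w_n$ and $L_nw_n$ are bounded uniformly in $n$. Lemma \ref{stab}(i) gives
\[
|w_n(y)|\le C\sup_{B(y,R)}|D^\al f|+CR^{-\al},\qquad R>0,
\]
with $C$ depending on $f$ but not on $n$. So the functions $w_n$ vanish at infinity uniformly in $n$. They are also equicontinuous, by Lemma \ref{holder}, because $\kappa_n\to0$ and each $w_n$ is uniformly continuous. By the Arzel\`a--Ascoli theorem, it suffices to prove that the uniform limit $w$ of any convergent subsequence is zero.

\medskip
\noindent\textbf{Step 3. The limit is zero.} Fix $\eta>0$ and let $\psi(s)=\big((|s|-\eta)^+\big)^2$. The functions $\psi(w_n)$ and $\psi'(w_n)$ vanish outside a ball independent of $n$. Convexity of $\psi$ gives $\psi'(w_n)L_nw_n\le L_n[\psi(w_n)]$. Multiplying \eqref{corr} by $\phi_n\psi'(w_n)$ and integrating, we obtain
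\[
\int\phi_n\,\psi'(w_n)\,w_n\,dx\le\int\phi_n\,\psi'(w_n)\,(b_n-\bar a):D^\al f\,dx+\int\phi_n\,L_n[\psi(w_n)]\,dx .
\]
Along the subsequence, the right-hand side tends to zero by \eqref{P2} and \eqref{P1}. The left-hand side tends to $\int\psi'(w)w\,dx$ by \eqref{P2}. This last integrand is continuous, non-negative, and positive where $|w|>\eta$. Hence $|w|\le\eta$. As $\eta$ is arbitrary, $w=0$.
\end{proof}

\section{Existence of a positive stationary density}\label{sec3}

Let $A(\om):=\widehat{\om(0)}$, so that $\lambda I\le A\le3\Lambda I$.

\begin{thm}\label{dens}
There exists $\Phi\in L^{d/(d-1)}(\mu)$ such that $\int\Phi\,d\mu=1$, $\Phi>0$ $\mu$-a.s., and for $\mu$-a.e.\ $\om$ the field $S(x)=\Phi(\tau_x\om)\,\om(x)$ solves \eqref{adj}.
\end{thm}

We construct $\Phi$ in Section \ref{sec3.1} and prove that it is strictly positive in Section \ref{sec3.2}. Both parts use the inequality between the arithmetic and geometric means in the form
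\begin{equation}\label{amgm}
A:M\ge d\lambda\,(\det M)^{1/d}\qquad\text{for }A\ge\lambda I,\quad M\ge0 .
\end{equation}

\subsection{Construction by duality}\label{sec3.1}

Let $\mathcal F$ be the linear span of the functions
\begin{equation}\label{F}
F(\om)=\int_{\R^d}f(y)H(\tau_{-y}\om)\,dy,\qquad f\in C_c^\infty,\quad H\text{ bounded and Borel on }\Omega .
\end{equation}
For $F\in\mathcal F$ the function $x\mapsto F(\tau_x\om)$ is smooth. It is bounded uniformly in $(x,\om)$, and so is each of its derivatives. Let $D^2F(\om)$ be its Hessian at $x=0$. The Hessian at $x$ is then $D^2F(\tau_x\om)$.

\begin{lemma}\label{abp}
For each $F\in\mathcal F$, the function $G_F:=A:(I+D^2F)$ satisfies $\|G_F^+\|_{L^d(\mu)}\ge d\lambda$.
\end{lemma}

\begin{proof}
Fix $\om$ and put $v(x)=|x|^2/2+F(\tau_x\om)$. Then $|\nabla v(x)-x|\le R_0$, with $R_0$ independent of $x$ and $\om$. For $p\in B_R$, the function $v(x)-p\cdot x$ attains its minimum over $\R^d$. At a minimum point we have $\nabla v(x)=p$, $D^2v(x)\ge0$ and $x\in B_{R+R_0}$. The area formula and \eqref{amgm} therefore give
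\[
|B_R|\le\int_{B_{R+R_0}\cap\{D^2v\ge0\}}\det D^2v\,dx\le(d\lambda)^{-d}\int_{B_{R+R_0}}G_F^+(\tau_x\om)^d\,dx .
\]
Integrate over $\om$, use stationarity, divide by $|B_R|$ and let $R\to\infty$.
\end{proof}

By the lemma, the convex set
\[
\mathcal C:=\{G_F+U:\ F\in\mathcal F,\ U\in L^d(\mu),\ U\ge0\}
\]
lies at a positive distance from the origin of $L^d(\mu)$. The Hahn--Banach theorem provides $\Phi\in L^{d/(d-1)}(\mu)$ with $\int\Phi G\,d\mu\ge1$ for all $G\in\mathcal C$. In particular $\Phi\ne0$. Replacing $U$ by $tU$ with $t\to\infty$ shows that $\Phi\ge0$. Replacing $F$ by $tF$ with $t\to\pm\infty$ shows that $\int\Phi\,A:D^2F\,d\mu=0$ for all $F\in\mathcal F$. We normalize $\Phi$ so that $\int\Phi\,d\mu=1$.

For $F$ as in \eqref{F}, the last orthogonality relation and the invariance of $\mu$ give
\[
\int_\Omega H(\om)\Big[\int_{\R^d}(\Phi A)(\tau_y\om):D^2f(y)\,dy\Big]\mu(d\om)=0 .
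\]
Since $H$ is arbitrary, the bracket vanishes a.s. Let $f$ run through a countable family that is $C^2$-dense in $C_c^\infty(B_R)$ for each integer $R$. We conclude that, for a.e.\ $\om$, the field $\Phi(\tau_x\om)\om(x)$ solves \eqref{adj}.

\subsection{Strict positivity}\label{sec3.2}

We use the theorem of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil} in the following form. For every Borel set $E\subset B_1$ with $|E|>0$ there is a convex, $1$-Lipschitz function $v$ on $\R^d$ such that
\begin{equation}\label{MA}
\det D^2v=|B_1|/|E|\qquad\text{a.e.\ on }E .
\end{equation}
Here $D^2v$ is the density of the absolutely continuous part of the distributional Hessian. The function $v$ is the Brenier potential that transports the uniform distribution on $E$ to that on $B_1$. It is made $1$-Lipschitz on $\R^d$ by passing to the supremum of its affine minorants with slopes in $\overline B_1$, which does not change its gradient a.e.\ on $E$.

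\begin{lemma}\label{pos}
Let $a\in\Omega$, let $\phi\ge0$ be locally integrable, and let $\phi a$ solve \eqref{adj}. Then either $\phi=0$ a.e.\ or $\phi>0$ a.e.
\end{lemma}

\begin{proof}
We claim that there is $c=c(d,\lambda,\Lambda)>0$ such that, for every ball $B$, the set $E=B\cap\{\phi>0\}$ satisfies $|E|=0$ or $|E|\ge c|B|$.

By translation and dilation we may take $B=B_1$. Suppose that $|E|>0$ and let $v$ be as in \eqref{MA}. Let $v_\delta$ be $v*\rho_\delta$ plus the constant that makes $v_\delta(0)=2$. Then $v_\delta$ is smooth and convex, $|\nabla v_\delta|\le1$, and $1\le v_\delta\le3$ on $B_1$. Moreover, $D^2v_\delta\to D^2v$ a.e.\ as $\delta\to0$.

Put $\sigma=(1-|x|^2)^+$ and $\zeta=\sigma^3\in C_c^2$. Then $\nabla\zeta=-6\sigma^2x$ and $D^2\zeta=24\sigma\,x\otimes x-6\sigma^2I$. By \eqref{bounds},
\begin{align*}
\widehat a:D^2(\zeta v_\delta)-\zeta\,\widehat a:D^2v_\delta
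&=2\langle\widehat a\nabla\zeta,\nabla v_\delta\rangle+v_\delta\,\widehat a:D^2\zeta\\
&\ge24\lambda\sigma(1-\sigma)-C\sigma^2\ \ge\ -C_1\sigma^3 ,
\end{align*}
where the last step is Young's inequality. Equation \eqref{adj} extends to $f\in C_c^2$, and testing it with $\zeta v_\delta$ gives
\[
\int\phi\,\zeta\;\widehat a:D^2v_\delta\,dx\le C_1\int\phi\,\zeta\,dx .
\]
The integrand on the left is non-negative, and $\phi\zeta$ vanishes outside $E$. By Fatou's lemma, \eqref{amgm} and \eqref{MA},
\[
d\lambda\,\big(|B_1|/|E|\big)^{1/d}\int\phi\,\zeta\,dx\le C_1\int\phi\,\zeta\,dx .
\]
Since $\int\phi\zeta\,dx>0$, the claim follows.

Suppose now that $\phi$ is not a.e.\ zero, and fix $r>0$. The function $x\mapsto|B(x,r)\cap\{\phi>0\}|$ is continuous, does not vanish identically, and omits the interval $(0,c|B_r|)$. It is therefore at least $c|B_r|$ everywhere. Thus $\{\phi=0\}$ has no Lebesgue density point, and so it is a null set.
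\end{proof}

By \eqref{erg}, for a.e.\ $\om$ the function $x\mapsto\Phi(\tau_x\om)$ has mean value $1$. By Lemma \ref{pos} it is then positive a.e. Fubini's theorem and stationarity give $\Phi>0$ $\mu$-a.s., which completes the proof of Theorem \ref{dens}.\qed

\subsection{Proof of Theorem \ref{main}}

Let $\Phi_*:=\Phi\circ J$. This is a strictly positive probability density in $L^{d/(d-1)}(m)$, and
\[
\bar a=\int_\Theta a(0;\theta)\Phi_*(\theta)\,m(d\theta)=\int_\Omega\om(0)\Phi(\om)\,\mu(d\om)\in\cM .
\]
Apply \eqref{erg} to $\Phi$ and to the entries of $\Phi(\om)\om(0)$. Together with Theorem \ref{dens}, this gives a Borel set $\Omega_0$ with $\mu(\Omega_0)=1$ and the following property. For $\om\in\Omega_0$ the function $\phi(x)=\Phi(\tau_x\om)$ is locally integrable and positive a.e., the field $\phi\,\om$ solves \eqref{adj}, and \eqref{mean} holds with $a=\om$.

Let $\Theta_0=J^{-1}(\Omega_0)$. For $\theta\in\Theta_0$, Hypothesis \ref{H2} supplies the remaining assumption of Theorem \ref{det} for $a=J(\theta)$. The law of $X^{\eps,x_\eps;\theta}$ is $\bbQ^{x_\eps}_{a(\cdot/\eps)}$, so it converges to $\bbQ^x_{\bar a}$. The two expressions for $\bar q$ agree because the symbol is linear in the matrix.\qed

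\appendix

\section{Convergence of processes with truncated jumps}\label{appA}

\begin{proof}[Proof of Lemma \ref{stab}]
(i) Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$, and let $\chi_R=\chi((\cdot-x)/R)$. By \eqref{bounds} and scaling, $\|L_b^\kappa\chi_R\|_\infty\le CR^{-\al}$. If $T$ is the exit time from $B(x,R)$, Dynkin's formula gives
\[
\bbP^x_{b,\kappa}(T\le t)\le1-\bbE^x_{b,\kappa}\,\chi_R(X_{t\wedge T})\le CtR^{-\al}.
\]

(ii) Write $\bbP_n=\bbP^{x_n}_{b_n,\kappa_n}$. By (i), $\sup_{s\le t}|X_s|$ is bounded in $\bbP_n$-probability, uniformly in $n$, for each $t$. By (i) and the strong Markov property, $\bbP_n(|X_{T+s}-X_T|\ge R)\le CsR^{-\al}$ for all bounded stopping times $T$ and all $s,R>0$. These two facts imply that $(\bbP_n)$ is tight, by Aldous' criterion \cite[Theorem 16.10]{Bil}.

Let $\bbP$ be a limit point, so that $\bbP(X_0=x)=1$. For $f\in C_c^\infty$ put $M_t=f(X_t)-\int_0^tL_bf(X_s)\,ds$. On bounded time intervals, $M$ differs by a uniformly vanishing amount from the $\bbP_n$-martingale $f_n(X_t)-\int_0^tL^{\kappa_n}_{b_n}f_n(X_s)\,ds$. Hence
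\[
\bbE_n\big[(M_t-M_s)\,G(X_{s_1},\dots,X_{s_k})\big]\to0
\]
for $s_1,\dots,s_k\le s<t$ and bounded continuous $G$. If these times avoid the countably many fixed discontinuities of $\bbP$, the functional in brackets is bounded and $\bbP$-a.s.\ continuous on $\cD$. Its $\bbP$-expectation is then zero. By right-continuity, $M$ is a $\bbP$-martingale. Well-posedness gives $\bbP=\bbQ_b^x$.
\end{proof}

\section{A H\"older estimate}\label{appB}

\begin{proof}[Proof of Lemma \ref{holder}]
For $M\in\cM$, the function $M:K(z)$ is positive outside the proper subspace $\ker M$. By dominated convergence and compactness,
\[
c_0:=\min_{M,M'\in\cM,\ |e|\le1}\ \int_{|z|>2}\min\{M:K(z),\,M':K(z+e)\}\,dz>0 .
\]
By dominated convergence again, we can fix $\gamma\in(0,\al)$ so small that
\[
2\Lambda\int_{\R^d}\big((1+|z|^2)^{\gamma/2}-1\big)\frac{dz}{|z|^{d+\al}}\le\frac{c_0}2 .
\]
Fix $N>\max\{2,4/c_0\}$ and let $V(h)=N(|h|^2+\kappa^2)^{\gamma/2}$. By homogeneity we may assume that $\|u\|_\infty+\|L_b^\kappa u\|_\infty\le1$. We must show that $u(x)-u(y)-V(x-y)\le0$ for all $x,y$.

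Suppose not. Since $u\in C_0$ and $V$ tends to infinity at infinity, this expression attains a positive maximum at some $(x,y)$. Put $h=x-y$ and $r=(|h|^2+\kappa^2)^{1/2}$. Then $Nr^\gamma=V(h)<2$, so $r<1$. By maximality in each variable, the functions
\begin{align*}
P(z)&:=V(h+z)-V(h)-u(x+z)+u(x),\\
Q(z)&:=V(h-z)-V(h)+u(y+z)-u(y)
\end{align*}
are non-negative. We estimate from both sides the quantity
\[
\mathcal I:=\int_{|z|>\kappa}P(z)\;b(x):K(z)\,dz+\int_{|z|>\kappa}Q(z)\;b(y):K(z)\,dz .
\]

Concavity of $s\mapsto s^{\gamma/2}$ gives $\Delta_zV(h)\le V(h)\big((1+|z|^2/r^2)^{\gamma/2}-1\big)$. As $K$ is even, \eqref{bounds} and the choice of $\gamma$ yield
\[
\mathcal I=\int_{|z|>\kappa}\Delta_zV(h)\,\big(b(x)+b(y)\big):K(z)\,dz-L_b^\kappa u(x)+L_b^\kappa u(y)\le\frac{c_0}2V(h)r^{-\al}+2 .
\]

For the lower bound, we pair the jumps from $x$ and from $y$ that land at the same point. If $|z|>2r$, then $|z|$ and $|z+h|$ both exceed $r\ge\max\{|h|,\kappa\}$. Since $u(x)-u(y)>V(h)$,
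\[
P(z)+Q(z+h)=V(h+z)+V(z)-2V(h)+u(x)-u(y)\ge V(h).
\]
Therefore
\[
\mathcal I\ge V(h)\int_{|z|>2r}\min\{b(x):K(z),\,b(y):K(z+h)\}\,dz\ge c_0V(h)r^{-\al}.
\]
Together the two bounds give $4/c_0\ge V(h)r^{-\al}=Nr^{\gamma-\al}\ge N$, contrary to the choice of $N$.
\end{proof}

\end{document}
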